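\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\p{\partial}
\def\dbar{\bar\partial}
\def\C{\mathbb C}
\def\ov{\overline}
\def\Ric{\operatorname{Ric}}
\def\Rm{\operatorname{Rm}}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\numberwithin{equation}{section}

\begin{document}

\title[The LYH estimate for positive $(p,p)$-forms]{\bf A short proof of the
Li-Yau-Hamilton estimate for positive $(p,p)$-forms on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp differential Harnack estimate of Ni and Niu
for positive $(p,p)$-forms evolving by the Hodge-Laplacian heat equation on a
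complete K\"ahler manifold. Regarded as a function on $p$-tuples of tangent
vectors, the Harnack quantity solves a linear scalar heat equation, which is
degenerate parabolic under the curvature condition $\mathcal C_p$. Its initial
value is the form itself. No upper bound on the curvature and no growth
condition on the solution are assumed. The same equation gives the rigidity in
the case of equality.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with differential Harnack estimates for the heat
equation on forms. For functions, Moser's Harnack inequality \cite{Moser} was
given a sharp differential form by Li and Yau \cite{LY} on manifolds with
nonnegative Ricci curvature. Hamilton found matrix versions for the heat
equation \cite{H-heat} and for the Ricci flow \cite{H-RF}, and such results are
now known as Li-Yau-Hamilton (LYH) estimates. On K\"ahler manifolds with
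nonnegative bisectional curvature, Cao and Ni \cite{CN} proved a matrix estimate
for positive functions and Ni \cite{N} proved an estimate for positive
$(1,1)$-forms. Ni and Niu \cite{NN} extended these to $(p,p)$-forms.

Let $(M^m,g)$ be a connected K\"ahler manifold with K\"ahler form $\omega$ and
holomorphic tangent bundle $T'M$, and let $1\le p\le m$. Following \cite{NN},
$M$ satisfies $\mathcal C_p$ if
\begin{equation}\label{Cp}
\langle \Rm(\alpha),\bar\alpha\rangle
=\sum_{\mu,\nu=1}^p R(X_\mu,\ov X_\nu,Y_\nu,\ov Y_\mu)\ge0
\quad\text{for all }\ \alpha=\sum_{\mu=1}^pX_\mu\wedge\ov Y_\mu,
\end{equation}
where $X_\mu,Y_\mu\in T'M$. This implies $\mathcal C_1$, the nonnegativity of
the bisectional curvature, and hence $\Ric\ge0$. Positivity of forms is meant in
the weak sense of Lelong and allows zero (see Section 2). We consider smooth
solutions of
\begin{equation}\label{heat}
\left(\frac{\p}{\p t}+\Delta_{\dbar}\right)\phi=0 .
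\end{equation}
With $\Lambda$ the adjoint of $\omega\wedge(\cdot)$ and $V\in T'M$, the LYH
quantity is the $(p-1,p-1)$-form
$$
Q(\phi,V)\doteqdot\frac1{\sqrt{-1}}\left(\dbar^*\p^*\phi+\iota_V\dbar^*\phi
-\iota_{\ov V}\p^*\phi\right)+\sqrt{-1}\,\iota_V\iota_{\ov V}\phi
+\frac{\Lambda\phi}t .
$$
Our purpose is to give a simple proof of the main theorem of \cite{NN}
(Theorems 1.1 and 4.1 there).

\begin{theorem}[Ni-Niu]\label{main}
Let $(M,g)$ be a complete K\"ahler manifold satisfying $\mathcal C_p$, and let
$\phi$ be a positive $(p,p)$-form solving \eqref{heat} on $M\times(0,T)$. Then
$Q(\phi,V)\ge0$ on $M\times(0,T)$ for every $(1,0)$-vector $V$.
\end{theorem}

\begin{theorem}\label{rigid}
In the setting of Theorem \ref{main}, suppose that the form $Q(\phi,V_0)$
vanishes at $(x_0,t_0)$ for some $V_0$, and that the $(1,1)$-form
$\Lambda^{p-1}\phi$ is positive definite at $(x_0,t_0)$. Then $M$ is
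holomorphically isometric to $\C^m$.
\end{theorem}

The condition on $\Lambda^{p-1}\phi$ holds if $\phi$ is strictly positive at
$(x_0,t_0)$. It is not written in the flatness assertion of
\cite[Theorem 4.1]{NN}, but it cannot be omitted (Remark \ref{example}). Our
proof also shows that $\mathcal C_p$ can be relaxed to
$\mathcal C_{\min(p,\,m-p+1)}$ (Remark \ref{weaker}). The estimates of \cite{NN}
for evolving metrics are not considered here.

The proof in \cite{NN} computes the evolution of each term of $Q$ for a
specially extended $V$, and combines the result with the first and second
variations of $Q$ at a null direction. Its noncompact case uses in addition a
Bishop-Goldberg type inequality for forms and a barrier construction. Here the
computation is replaced by one identity. A $(p,p)$-form $\phi$ is a function $A$
on $(T'M)^{\oplus p}$, and \eqref{heat} becomes a scalar equation
$\p_tA=\cL A$. Coupling the motion of the base point with a translation of the
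first vector changes $\cL$ into $\cL+\cN$, where $\cN^3A=0$. We shall see that
$$
F\doteqdot t^2Q(\phi,V/t)=e^{t\cN}A,\qquad \p_tF=(\cL+\cN)F,\qquad F|_{t=0}=A\ge0 .
$$
Under $\mathcal C_p$ the operator $\cL+\cN$ is degenerate elliptic, so the
estimate is an instance of the scalar maximum principle. The noncompact case
then needs only an integration by parts and classical facts about functions.

Several ingredients come from earlier work. The translation of $V$ encodes the
rule $\nabla V=\mathrm{id}/t$ used in \cite{NN}, which is modelled on
\cite{H-RF}. The closest precedent for our identity is due to Chow and Chu
\cite{CC}, who showed for the Ricci flow that the linear trace Harnack quadratic
is a space-time tensor solving the heat equation of a modified connection.
Letting a diffusion act on forms through tuples of tangent vectors is familiar
in stochastic analysis \cite{ELL}. The perturbation by $\epsilon\omega^p$, the
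minimization over $V$ and the use of integral bounds follow Ni's treatment of
$p=1$ in \cite{N}. Controlling the growth of $\phi$ by the Li-Yau inequality is
taken from \cite{NN}. The use of Bony's maximum principle for the equality case
follows Brendle \cite{Br} and Brendle-Schoen \cite{BS}. No result of \cite{NN}
or \cite{N} is used.

The paper is organized as follows. Section 2 introduces the scalar operators,
and Section 3 derives the equation for $F$. Section 4 proves Theorem \ref{main}
for compact $M$, and Section 5 supplies what is needed for noncompact $M$.
Theorem \ref{rigid} is proved in Section 6.

\section{The Hodge-Laplacian as a scalar operator}

Let $\{e_k\}$ be a unitary frame of $T'M$. Repeated Latin indices are summed
from $1$ to $m$, and $\Delta\doteqdot\frac12(\nabla_k\nabla_{\bar k}
+\nabla_{\bar k}\nabla_k)$. For a $(p,p)$-form we put
$$
\phi(X_1,\dots,X_p;\ov Y_1,\dots,\ov Y_p)\doteqdot
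\prod_{\mu=1}^p\left(\sqrt{-1}\,\iota_{X_\mu}\iota_{\ov Y_\mu}\right)\phi .
$$
Up to a constant factor this is the value of $\phi$ on the given vectors. The
form is positive if this number is nonnegative whenever $Y_\mu=X_\mu$ for all
$\mu$. A positive form is real. We shall use the formulae
\begin{equation}\label{adjoints}
\p^*=-\iota_{e_k}\nabla_{\bar k},\qquad \dbar^*=-\iota_{\bar e_k}\nabla_k,\qquad
\Lambda=\sqrt{-1}\,\iota_{e_k}\iota_{\bar e_k}.
\end{equation}
By the K\"ahler identities, $\p^*\dbar^*=-\dbar^*\p^*$, and
$\Delta_{\dbar}=\Delta_\p$ commutes with $\p^*$, $\dbar^*$, $\Lambda$ and
$\omega\wedge(\cdot)$. We also use the classical Bochner-Kodaira formula
\cite[Chapter 3]{MK}. For a form $\eta$ of any bidegree, evaluated on vectors
$X_\mu$ and $\ov Y_\nu$, it reads
\begin{align}
-\Delta_{\dbar}\eta={}&\Delta\eta+\sum_{\mu,\nu}R(X_\mu,\ov Y_\nu,e_l,\bar e_k)\,
\eta(\cdots(e_k)_\mu\cdots;\cdots(\bar e_l)_\nu\cdots)\label{BK}\\
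&-\frac12\sum_\mu\Ric(X_\mu,\bar e_k)\,\eta(\cdots(e_k)_\mu\cdots;\cdots)
\nonumber\\
&-\frac12\sum_\nu\Ric(e_l,\ov Y_\nu)\,\eta(\cdots;\cdots(\bar e_l)_\nu\cdots),
\nonumber
\end{align}
where $(e_k)_\mu$ takes the place of $X_\mu$ and $(\bar e_l)_\nu$ that of
$\ov Y_\nu$.

Let $E\doteqdot(T'M)^{\oplus p}$, with points $(x;v_1,\dots,v_p)$. Given
$x\in M$, use the geodesic coordinates
$z\mapsto\exp_x(z^ke_k+\bar z^k\bar e_k)$, extend $\{e_k\}$ by parallel
transport along the radial geodesics, and write $v_\mu=v_\mu^ke_k$. This gives
smooth (in general not holomorphic) coordinates $(z^k,v_\mu^k)$ on $E$. Let
$$
\p_k=\frac{\p}{\p z^k},\qquad \p_{\bar k}=\frac{\p}{\p\bar z^k},\qquad
\p_{\mu k}=\frac{\p}{\p v_\mu^k},\qquad
\dbar_{\mu k}=\frac{\p}{\p\bar v_\mu^k}.
$$
On the fiber over $x$, that is at $z=0$, define
\begin{align*}
\cR&\doteqdot\sum_{\mu,\nu}R(v_\mu,\bar v_\nu,e_l,\bar e_k)\,
\p_{\mu k}\dbar_{\nu l}
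-\frac12\sum_\mu\left(\Ric(v_\mu,\bar e_k)\,\p_{\mu k}
+\Ric(e_k,\bar v_\mu)\,\dbar_{\mu k}\right),\\
\cL&\doteqdot\p_k\p_{\bar k}+\cR,\qquad\qquad
\cN\doteqdot\p_k\dbar_{1k}+\p_{\bar k}\p_{1k}+\p_{1k}\dbar_{1k}.
\end{align*}
These expressions do not depend on the unitary frame, so they define real
differential operators on $E$ with smooth coefficients. The operator $\cN$ is
chosen to complete a square:
\begin{equation}\label{P}
\cP\doteqdot\cL+\cN=(\p_k+\p_{1k})(\p_{\bar k}+\dbar_{1k})+\cR .
\end{equation}

Fix subsets $I,J\subset\{1,\dots,p\}$. The \emph{lift} of a form $\eta$ of
bidegree $(|I|,|J|)$ is the function
$\widehat\eta\doteqdot\eta\big((v_\mu)_{\mu\in I};(\bar v_\nu)_{\nu\in J}\big)$
on $E$.

\begin{lemma}\label{lift}
For any $I$, $J$ and $\eta$ we have
$\cL\widehat\eta=-\widehat{\Delta_{\dbar}\eta}$.
\end{lemma}

\begin{proof}
The frame is radially parallel, so at $z=0$ the operators $\p_k$, $\p_{\bar k}$
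and $\p_k\p_{\bar k}$ act on $\widehat\eta$ as $\nabla_k$, $\nabla_{\bar k}$ and
$\Delta$ act on $\eta$. By multilinearity, $\p_{\mu k}$ replaces $v_\mu$ by
$e_k$ if $\mu\in I$ and gives zero otherwise. Likewise $\dbar_{\nu l}$ replaces
$\bar v_\nu$ by $\bar e_l$ if $\nu\in J$ and gives zero otherwise. The claim is
now \eqref{BK}.
\end{proof}

\begin{lemma}\label{elliptic}
If $M$ satisfies $\mathcal C_p$, the second order coefficients of $\cR$ form a
positive semi-definite matrix, and $\cP G\ge0$ at any local minimum of a real
$C^2$ function $G$ on $E$.
\end{lemma}

\begin{proof}
Given complex numbers $a_{\mu k}$, let $Y_\mu=\ov{a_{\mu k}}\,e_k$. By
\eqref{Cp},
\begin{equation}\label{symbol}
\sum_{\mu,\nu}R(v_\mu,\bar v_\nu,e_l,\bar e_k)\,a_{\mu k}\ov{a_{\nu l}}
=\sum_{\mu,\nu}R(v_\mu,\bar v_\nu,Y_\nu,\ov Y_\mu)\ge0 .
\end{equation}
At a local minimum the gradient of $G$ vanishes and its complex Hessian in the
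coordinates $(z,v)$ is semi-positive. Hence the first term of \eqref{P} gives a
nonnegative contribution. Moreover $(\p_{\mu k}\dbar_{\nu l}G)$ is a sum of
matrices of the form $(a_{\mu k}\ov{a_{\nu l}})$, so $\cR G\ge0$ by
\eqref{symbol}.
\end{proof}

\section{The heat equation for the LYH quantity}

From now on we write $V=v_1$ and $v=(v_2,\dots,v_p)$; the tuple $v$ is empty if
$p=1$. For a real $(p,p)$-form $\phi$ consider the following functions on $E$:
\begin{align*}
A&\doteqdot\phi(V,v;\ov V,\bar v),&
H&\doteqdot\phi(e_k,v;\bar e_k,\bar v),\\
B&\doteqdot(\nabla_k\phi)(V,v;\bar e_k,\bar v),&
\ov B&=(\nabla_{\bar k}\phi)(e_k,v;\ov V,\bar v),\\
C&\doteqdot(\nabla_k\nabla_{\bar l}\phi)(e_l,v;\bar e_k,\bar v)
=(\nabla_{\bar l}\nabla_k\phi)(e_l,v;\bar e_k,\bar v).
\end{align*}
The two expressions for $C$ agree because $\dbar^*\p^*=-\p^*\dbar^*$. By
\eqref{adjoints}, the functions $A$, $H$, $B$, $\ov B$, $C$ are constant
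multiples of lifts of $\phi$, $\Lambda\phi$, $\dbar^*\phi$, $\p^*\phi$,
$\dbar^*\p^*\phi$ respectively, and
\begin{equation}\label{Q}
Q(\phi,V)(v;\bar v)=C+B+\ov B+A+\frac Ht .
\end{equation}
Thus Theorem \ref{main} asserts the nonnegativity of
\begin{equation}\label{F}
F\doteqdot t^2\,Q(\phi,V/t)(v;\bar v)=A+t\,(B+\ov B+H)+t^2C .
\end{equation}

\begin{proposition}\label{key}
On any K\"ahler manifold, if the real $(p,p)$-form $\phi$ solves \eqref{heat},
then
$$
\left(\frac{\p}{\p t}-\cP\right)F=0 .
$$
\end{proposition}

\begin{proof}
The five forms listed above all solve \eqref{heat}. By Lemma \ref{lift},
$\p_t-\cL$ annihilates $A$, $H$, $B$, $\ov B$ and $C$, so
$$
(\p_t-\cL)F=B+\ov B+H+2tC .
$$
The three terms of $\cN$ send $A$ to $B$, $\ov B$ and $H$. Since $B$ is complex
linear in $V$, only $\p_{\bar k}\p_{1k}$ acts on it, and the result is $C$.
Similarly $\cN\ov B=C$. Finally $H$ and $C$ do not depend on $V$. In summary,
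$$
\cN A=B+\ov B+H,\qquad \cN B=\cN\ov B=C,\qquad \cN H=\cN C=0 .
$$
Hence $\cN F=B+\ov B+H+2tC=(\p_t-\cL)F$.
\end{proof}

\begin{remark}
The last display says that $F=e^{t\cN}A$. On $\C^m$, if $\phi$ is obtained from
bounded initial data $\phi_0$ by the heat kernel $K$, differentiating under the
integral gives
$$
F=\int_{\C^m}K(x,y,t)\,\phi_0(y)\big(V+y-x,\,v;\,\ov{V+y-x},\,\bar v\big)\,dy,
$$
and the positivity is visible. Proposition \ref{key} is the form that this
formula takes on a curved manifold.
\end{remark}

\section{The proof of Theorem \ref{main}}

Replace $\phi(\cdot,t)$ by the solution $\phi(\cdot,t+\delta)+\epsilon\omega^p/p!$
and $T$ by a finite number less than $T-\delta$. Since we can let
$\epsilon,\delta\to0$ at the end, it suffices to prove $F\ge0$ on
$E\times[0,T]$ under the assumption
\begin{equation}\label{reduction}
\phi\ge\epsilon\,\omega^p/p!\ \text{ solves \eqref{heat} on $M\times I_0$, where
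$I_0\supset[0,T]$ is an open interval.}
\end{equation}

Let $\Theta\doteqdot\det(\langle v_\mu,\bar v_\nu\rangle)_{2\le\mu,\nu\le p}$,
with $\Theta=1$ if $p=1$. For a function $f$ on $M$, the function $f\Theta$ is a
lift of $f\omega^{p-1}/(p-1)!$ and does not depend on $V$. Therefore Lemma
\ref{lift} gives
\begin{equation}\label{theta}
\cP(f\Theta)=(\Delta f)\,\Theta .
\end{equation}
We measure the failure of the estimate by the function on $M\times[0,T]$
$$
w(x,t)\doteqdot\sup\big\{\max(-F,0):\ v_2,\dots,v_p\in T'_xM
\text{ orthonormal},\ V\perp v_2,\dots,v_p\big\}.
$$
Both $F$ and $\Theta$ are unchanged when a combination of $v_2,\dots,v_p$ is
added to $V$. Both are multiplied by $|\det S|^2$ when $v$ is transformed by a
complex matrix $S$. Hence $F+w\Theta\ge0$ on all of $E\times[0,T]$, and we must
show that $w\equiv0$.

\begin{lemma}\label{sub}
The function $w$ is continuous, $w(\cdot,0)=0$, and for some $c=c(m,\epsilon,T)$
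\begin{equation}\label{wbound}
0\le w\le c\left(|\dbar^*\phi|^2+|\dbar^*\p^*\phi|\right).
\end{equation}
Moreover $w$ is a viscosity subsolution of the heat equation. That is, if $f$ is
$C^2$ and $f\ge w$ near $(x_0,t_0)\in M\times(0,T)$, with equality at
$(x_0,t_0)$, then $(\p_t-\Delta)f\le0$ at $(x_0,t_0)$.
\end{lemma}

\begin{proof}
For $V$ and $v$ as in the definition of $w$ we have $A\ge\epsilon|V|^2$ and
$H\ge0$. So for some $c_m$ depending only on $m$,
$$
F\ge\epsilon|V|^2-c_m\,t\,|\dbar^*\phi|\,|V|-c_m\,t^2\,|\dbar^*\p^*\phi| .
$$
This gives \eqref{wbound} and $w(\cdot,0)=0$. It also shows that, locally
uniformly in $(x,t)$, only bounded $V$ matter in the supremum. Thus the supremum
is attained and $w$ is continuous.

If $w(x_0,t_0)=0$, then $f$ has a local minimum at $(x_0,t_0)$, and so
$\p_tf=0\le\Delta f$. Otherwise $G\doteqdot F+f\Theta$ is nonnegative over a
neighborhood of $(x_0,t_0)$ and vanishes at a point over $(x_0,t_0)$ where
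$\Theta=1$. At that point Lemma \ref{elliptic}, Proposition \ref{key} and
\eqref{theta} give
$$
0\ge(\p_t-\cP)G=(\p_t-\Delta)f . \qedhere
$$
\end{proof}

Suppose that $M$ is compact and $w\not\equiv0$. For small $\sigma>0$ the
function $w-\sigma/(T-t)$ has a positive maximum $\kappa$, attained in
$M\times(0,T)$. Then $f=\kappa+\sigma/(T-t)$ touches $w$ from above and has
$(\p_t-\Delta)f>0$, contradicting Lemma \ref{sub}. This proves Theorem
\ref{main} for compact $M$.

\begin{remark}\label{weaker}
Apart from $\Ric\ge0$ in Section 5, the curvature condition enters only through
\eqref{symbol} at the zero of $G$ above. For $\mu\ge1$ and $\lambda\ge2$, the
function $G$ stays zero along the complex line on which $v_\mu$ is replaced by
$v_\mu+sv_\lambda$. Hence each term $(a_{\mu k}\ov{a_{\nu l}})$ of its complex
Hessian satisfies $a_{\mu k}v_\lambda^k=0$. So all the $Y_\mu$ lie in the
orthogonal complement of $v_2,\dots,v_p$. Expanding them in a basis of this
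complement writes $\sum v_\mu\wedge\ov Y_\mu$ as a sum of $m-p+1$ terms
$X\wedge\ov Y$. Thus Theorem \ref{main} holds under
$\mathcal C_{\min(p,\,m-p+1)}$. For $p=m$ this is the hypothesis of \cite{CN}.
\end{remark}

\section{Complete noncompact manifolds}

Now let $M$ be complete and noncompact, and keep \eqref{reduction}. Fix $o\in M$
and let $B_o(r)$ be the closed ball of radius $r$. Since $\Ric\ge0$, its volume
is at most $c\,r^{2m}$. We use three known results on functions.

\begin{enumerate}
\item[(a)] (Li-Yau \cite[\S2]{LY}.) If $\Ric\ge0$ and $u>0$ solves
$\p_tu=\Delta u$ on $M\times(0,T')$, then for $0<t_1<t_2<T'$,
$$
u(x,t_1)\le u(o,t_2)\left(\frac{t_2}{t_1}\right)^m
\exp\frac{d^2(o,x)}{2(t_2-t_1)} .
$$
Here $\Delta$ is one half of the Laplace-Beltrami operator.
\item[(b)] (Schoen-Yau \cite[Chapter I, Theorem 4.2]{SY}; see also \cite{BiS}.)
If $\Ric\ge0$, there is a smooth function $\rho\ge1+d(o,\cdot)$ with
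$|\nabla\rho|$ and $|\Delta\rho|$ bounded.
\item[(c)] (Ishii \cite{I}.) On an open set of $\mathbb R^N$, a continuous
viscosity subsolution of $-a_{ij}u_{ij}+b_iu_i=0$, with smooth coefficients and
$(a_{ij})\ge0$, is a subsolution in the sense of distributions.
\end{enumerate}

Applying (c) in charts of $M\times(0,T)$, we see from Lemma \ref{sub} that
$(\p_t-\Delta)w\le0$ in the sense of distributions. Since $w$ is continuous and
$w(\cdot,0)=0$, it follows that
\begin{equation}\label{weak}
\int_M(w\zeta)(\cdot,s)\le\int_0^s\!\!\int_Mw\,(\p_t+\Delta)\zeta
\end{equation}
for $0<s\le T$ and every smooth $\zeta\ge0$ with compact support in
$M\times[0,s]$. It remains to bound the growth of $w$ and to choose $\zeta$.

\begin{lemma}\label{growth}
There is $a>0$ such that $\int_0^T\!\int_{B_o(r)}w\le e^{ar^2}$ for all
$r\ge1$.
\end{lemma}

\begin{proof}
Say that a form $\eta$ on $M\times I_0$ has \emph{Gaussian growth} if for each
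compact interval $I'\subset I_0$ there is $a$ with
$\int_{I'}\int_{B_o(r)}|\eta|^2\le e^{ar^2}$ for all $r\ge1$.

The trace $u=\Lambda^p\phi$ is a positive solution of the scalar heat equation.
In any unitary frame it is a sum of nonnegative values of $\phi$, so it bounds
$\phi(X_1,\dots,X_p;\ov X_1,\dots,\ov X_p)$ for all orthonormal $X_\mu$. By
polarization $|\phi|\le c_mu$. By (a) and the volume bound, $\phi$ has Gaussian
growth.

Let $\eta$ be any solution of \eqref{heat} with Gaussian growth. Pair the
equation with $\xi^2\eta$, where $\xi\ge0$ is Lipschitz with compact support in
$M\times I_0$. Integration by parts and the Cauchy-Schwarz inequality give
$$
\iint\xi^2\left(|\dbar\eta|^2+|\dbar^*\eta|^2\right)
\le c_m\iint\left(\xi|\p_t\xi|+|\nabla\xi|^2\right)|\eta|^2 .
$$
Take $\xi=1$ on $B_o(r)\times I'$, supported in $B_o(r+1)\times I''$ for a
slightly larger interval $I''$, with derivatives bounded independently of $r$.
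We find that $\dbar^*\eta$ has Gaussian growth. So does $\p^*\eta$, because
$\Delta_{\dbar}=\Delta_\p$.

Applying this to $\eta=\phi$ and then to $\eta=\p^*\phi$, we obtain Gaussian
growth for $\dbar^*\phi$ and $\dbar^*\p^*\phi$. The lemma follows from
\eqref{wbound} and the volume bound.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
We conclude by a weighted argument of Karp-Li type \cite{KL}. Let
$\psi=e^{-b(t)\rho^2}$ with $b\ge1$. By (b) there is $K>0$, depending only on
$\rho$, such that
$$
(\p_t+\Delta)\psi\le(Kb^2-b')\,\rho^2\psi .
$$
Choose $b$ with $b'=Kb^2$ and $b(0)=a+1$. Then $a+1\le b\le2(a+1)$ on
$[0,\tau]$, where $\tau=1/(2K(a+1))$.

Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on
$(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\zeta=\chi(\rho-r)\psi$ for
$r\ge1$. It is supported over $B_o(r)$. Since $(\p_t+\Delta)\psi\le0$, and the
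derivatives of $\chi(\rho-r)$ are supported where $r\le\rho\le r+1$, we have
$$
(\p_t+\Delta)\zeta\le c\,(r+1)\,e^{-(a+1)r^2}\quad\text{on }M\times[0,\tau],
$$
with $c$ independent of $r$. By \eqref{weak} and Lemma \ref{growth},
$$
\int_M(w\zeta)(\cdot,s)\le c\,(r+1)\,e^{-r^2}
\quad\text{for }s\le\min(\tau,T).
$$
Letting $r\to\infty$ gives $w=0$ up to time $\min(\tau,T)$. As $\tau$ depends
only on $K$ and $a$, finitely many repetitions give $w\equiv0$ on
$M\times[0,T]$.
\end{proof}

\section{The case of equality}

We use Bony's strong maximum principle \cite{Bony} in the form given in
\cite[Section 2]{BS}. Let $Z_1,\dots,Z_n$ be smooth vector fields on an open set
$\Omega\subset\mathbb R^N$, and let $u\ge0$ be a smooth function with
\begin{equation}\label{bony}
\sum_jD^2u(Z_j,Z_j)\le-K\inf_{|\xi|\le1}D^2u(\xi,\xi)+K|Du|+Ku
\end{equation}
for some $K>0$. If a smooth path in $\Omega$ starts at a zero of $u$, and its
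velocity is a combination of the $Z_j$ with smooth coefficients, then $u$
vanishes along the path.

\begin{proof}[Proof of Theorem \ref{rigid}]
Tracing \eqref{Q} over $v_2,\dots,v_p$ gives
$\Lambda^{p-1}Q(\phi,V)=Q(\Lambda^{p-1}\phi,V)$. Since $\Lambda^{p-1}\phi$ is a
positive solution of \eqref{heat}, we may assume that $p=1$. Then $E=T'M$, and
$F\ge0$ by Theorem \ref{main}. Over $(x_0,t_0)$, $F$ is a strictly convex
quadratic function of $V$, so $t_0V_0$ is its only zero there.

To a real vector $X=X^ke_k+\ov{X^k}\bar e_k$ on $M$ associate the vectors
$$
\widetilde X=X^k(\p_k+\p_{1k})+\ov{X^k}(\p_{\bar k}+\dbar_{1k})
$$
on $E$. A path $(\gamma(s),W(s))$ in $E$ is tangent to such vectors exactly when
\begin{equation}\label{transport}
\nabla_{\dot\gamma}W=\dot\gamma^{1,0}.
\end{equation}
Let $X_1,\dots,X_{2m}$ be a local orthonormal frame of $M$. By \eqref{P} and
Lemma \ref{elliptic}, the second order part of $\cP$ is that of
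$\frac12\sum_j\widetilde X_j^2$ plus a positive semi-definite part. Hence
Proposition \ref{key} implies \eqref{bony} for $u=F$ and $Z_j=\widetilde X_j$ in
small charts of $E\times(0,T)$. So the zero set of $F(\cdot,t_0)$ is invariant
under the transport \eqref{transport} along any curve.

This transport is an affine bijection between fibers, and the reversed curve
gives its inverse. Therefore $F(\cdot,t_0)$ has exactly one zero $W(x)$ in each
fiber. The field $W$ satisfies \eqref{transport} along every curve, and it is
smooth, as one sees by transporting along radial geodesics. The real field
$Y=W+\ov W$ then satisfies $\nabla_XY=X$ for all $X$, so $f=\frac12|Y|^2$ has
$\nabla^2f=g$. By Tashiro's theorem \cite{T}, a complete connected manifold
carrying such a function is isometric to Euclidean space. The complex structure
is parallel, so $M$ is $\C^m$.
\end{proof}

\begin{remark}\label{example}
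On $M=\C\times\C\mathbb P^1$ let $\phi=u\,\sqrt{-1}\,dz\wedge d\bar z$, where $z$
is the coordinate of $\C$ and $u=t^{-1}e^{-|z|^2/t}$. This is a positive
solution of \eqref{heat}, and \eqref{F} gives $F=u\,|dz(V)-z|^2$. Thus
$Q(\phi,\frac zt\frac{\p}{\p z})\equiv0$ although $M$ is not flat. So the
nondegeneracy assumption in Theorem \ref{rigid} is needed.
\end{remark}

\end{document}
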